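# The number of facets of the typical Poisson hyperplane cell in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z$ be the typical cell of a stationary Poisson hyperplane tessellation in $\mathbb R^d$. Its number of facets $f(Z)$ has mean $2d$. We determine the distribution of $f(Z)$ as $d\to\infty$. It does not concentrate: $f(Z)/d-1$ converges to a Rayleigh law. This holds in the isotropic case and for every directional distribution generated by independent, identically distributed, symmetric sub-Gaussian coordinates.

In the isotropic case we show that the limit is a function of the inradius, and we prove a local limit theorem. We also find the logarithmic asymptotics of $\mathbb P(f(Z)\ge n)$ on both sides of a transition at $n\asymp d^{3/2}$, with no upper restriction on $n$.

## 1 Introduction

A stationary Poisson hyperplane process with intensity $\gamma$ and directional distribution $\varphi$ cuts $\mathbb R^d$ into convex polytopes. Sampling one of them without regard to its size gives the *typical cell* $Z$. Its number of facets $f(Z)$ has mean $2d$ for every $\varphi$, see [SW, Chapter 10].

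Much less is known about the distribution of $f(Z)$. In the plane there are integral formulas [Ca] and asymptotics for many-sided cells [HC]. In general dimension the closest work is that of Bonnet, Calka and Reitzner [BCR]. For well spread $\varphi$ they proved
$$c_1^n\,n^{-\frac{2n}{d-1}}\le \mathbb P(f(Z)=n)\le c_2^n\,n^{-\frac{2n}{d-1}},\tag{1.1}$$
with constants depending on $d$ and $\varphi$. These bounds do not describe the range that carries the mass, and they conjectured that $f(Z)$ has a compound Poisson distribution. Work in high dimensions has concentrated on the zero cell and on expectations, see [HHRT, BO, Ka] and, for random cones, [HS, GKT].

Our first theorem identifies the law of $f(Z)$ in high dimensions. Fix a symmetric sub-Gaussian distribution on $\mathbb R$ with variance one, and let $g\in\mathbb R^d$ have independent coordinates with this distribution. We speak of a *product process* if
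$$\varphi(\cdot)=\mathbb E\big[|g|\,\mathbf 1(g/|g|\in\cdot)\big]/\mathbb E|g|.$$
Gaussian coordinates give the isotropic process, and random signs give the uniform distribution on the diagonals of the cube. Let $\Phi(K)=\int h(K,u)\,d\varphi(u)$ be the $\Phi$-content of $K$, where $h$ is the support function.

**Theorem 1.1.** *For every product process, as $d\to\infty$,*
$$\Big(\frac{f(Z)}d,\ \frac{\gamma\Phi(Z)}d\Big)\longrightarrow(1+R,\ R)\quad\text{in distribution},\qquad \mathbb P(R>x)=e^{-\pi x^2/4}.$$

So $f(Z)$ fluctuates on the scale of its mean, and so does the mean width of the isotropic cell. By contrast, the mean width of the typical Poisson–Voronoi cell concentrates [IKM]. Some assumption on $\varphi$ is needed, since the coordinate directions give $f(Z)=2d$.

Weak limits of infinitely divisible laws are infinitely divisible, and the Rayleigh law is not, because its tail is too light [Sa, Theorem 26.1]. Hence, for all large $d$, no shift of $f(Z)$ is compound Poisson. This disproves the conjecture of [BCR] in those dimensions.

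In the isotropic case the fluctuations have a single source, the inradius $\varrho(Z)$. Recall that $\gamma\varrho(Z)$ is standard exponential.

**Theorem 1.2.** *In the isotropic case,*
$$\frac{f(Z)}d-1-2\sqrt{\gamma\varrho(Z)/\pi}\longrightarrow0\quad\text{in probability}.$$

The Rayleigh law also governs the individual probabilities, far into the tail.

**Theorem 1.3.** *In the isotropic case, let $k=k(d)$ be integers with $k\ge d^{4/5}$ and $k=o(d^{3/2})$. Then*
$$\mathbb P(f(Z)=d+k)=(1+o(1))\,\frac{\pi k}{2d^2}\exp\Big(-(1+o(1))\frac{\pi k^2}{4d^2}\Big)$$
*and $\ln\mathbb P(f(Z)\ge d+k)\sim-\pi k^2/(4d^2)$.*

Beyond $d^{3/2}$ a different formula takes over.

**Theorem 1.4.** *In the isotropic case, let $d\to\infty$ and $n/d^{3/2}\to\infty$. Then*
$$\mathbb P(f(Z)\ge n)=(1-\theta)^n\,e^{o(\theta n)},\qquad\text{where }\ \theta=\sqrt{1-\big(d^{3/2}/n\big)^{\frac2{d-1}}}.$$

For $n\sim d^a$ with $a>3/2$, the logarithm of this probability is asymptotic to $-n\sqrt{(2a-3)\ln d/d}$.

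Since $n$ may grow arbitrarily fast, the theorem also reaches the regime of (1.1). For fixed $d$ we have $\mathbb P(f(Z)=n)\sim\mathbb P(f(Z)\ge n)$ by [BCR, Theorem 4.1]. It follows that the lower and upper limits in $n$ of $n^{2/(d-1)}\mathbb P(f(Z)=n)^{1/n}$ both tend to $1/2$ as $d\to\infty$.

In the window $n\asymp d^{3/2}$, the last two theorems and monotonicity show that $-\ln\mathbb P(f(Z)\ge n)$ is of order $d$. We do not determine the constant there. Nor do we address the second-order expansion in fixed dimension asked for in [BCR].

Section 2 collects the exact distributional facts we need. Section 3 shows that random planar projections of $Z$ are almost discs and deduces Theorem 1.1. Section 4 treats cells with given inradius and proves Theorems 1.2 and 1.3. Section 5 proves Theorem 1.4.

## 2 Notations and representations of the typical cell

### 2.1 Setting and notations

We write $B^d$ for the unit ball, $\kappa_d$ for its volume, $o$ for the origin and $\sigma$ for the uniform probability measure on the sphere. The letter $\xi$ denotes a standard Gaussian vector or variable. Constants $c,C>0$ do not depend on $d$, and *w.h.p.* means with probability tending to one as $d\to\infty$.

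Our theorems are scale invariant, so we take $\gamma=\mathbb E|g|$. The process $\eta$ then consists of the hyperplanes $\{\langle g_j,\cdot\rangle=t_j\}$, where $(g_j,t_j)$ is a Poisson process on $\mathbb R^d\times(0,\infty)$ with intensity $\mathrm{Law}(g)\otimes dt$. The mean number of hyperplanes meeting a convex set $K$ is
$$w(K):=\gamma\Phi(K)=\mathbb E\,h(K,g).$$

The Complementary Theorem [BCR, Theorem 2.2], which goes back to Miles and to [MZ], says that given $f(Z)=n$, the variable $w(Z)$ is Gamma distributed with shape $n-d$ and rate one. Hence, for $0\le s<1$,
$$\mathbb Ew(Z)=d,\qquad \mathbb E\big(w(Z)-f(Z)+d\big)^2=d,\qquad \mathbb Ee^{sw(Z)}=\mathbb E(1-s)^{-(f(Z)-d)}.\tag{2.1}$$

If $K\subset\rho B^d$ and $y$ has independent, uniformly sub-Gaussian coordinates, then
$$\operatorname{Var}h(K,y)\le C\rho^2\ln d.\tag{2.2}$$
Indeed, replacing $y_l$ by an independent copy $y_l'$ lowers $h(K,y)$ by at most $|x_l||y_l-y_l'|$, where $x\in K$ is a maximizer. Now apply the Efron–Stein inequality.

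**Lemma 2.1.** *Let $F\ge0$ be a translation invariant measurable functional, and let $g$ be independent of $Z$. Then*
$$\mathbb E\big[f(Z)F(Z)\big]=\mathbb E\int_{-h(Z,-g)}^{h(Z,g)}F\big(Z\cap\{\langle g,\cdot\rangle\le t\}\big)\,dt .$$

*Proof.* Pairs formed by a cell and one of its facets correspond bijectively to triples formed by a hyperplane $H\in\eta$, a cell of $\eta\setminus\{H\}$ cut by $H$, and a side of $H$. Compute the $F$-weighted intensity of these triples by the Mecke formula, and divide by the intensity of cells. ∎

### 2.2 Two representations

We use two descriptions of $Z$, up to translation, from [SW, Section 10.4].

*Lowest vertex.* The cell $Z$ is the intersection of the zero cell of $\eta$ with an independent simplicial cone with apex $o$. The cone is bounded by the hyperplanes orthogonal to the rows of a $d\times d$ matrix $U$. The law of $U$ is that of $d$ independent copies of $g$, weighted by $|\det U|$.

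*Inball, in the isotropic case.* Let $(u_0,\dots,u_d)$ have density with respect to $\sigma^{d+1}$ proportional to the volume of $\operatorname{conv}(u_0,\dots,u_d)$ times the indicator that this simplex contains $o$. Let $(v_j,s_j)$ be an independent Poisson process with intensity $\sigma\otimes ds$, $s>0$. Put
$$Z_r=\{x:\ \gamma\langle u_i,x\rangle\le r\text{ for all }i,\quad \gamma\langle v_j,x\rangle\le r+s_j\text{ for all }j\}.$$
Then $Z=Z_{\mathsf E}$, where $\mathsf E=\gamma\varrho(Z)$ is standard exponential and independent of the family $(Z_r)$.

**Lemma 2.2.** *The function $A(r)=w(Z_r)-r$ is concave, strictly increasing and unbounded. There are random times $0=r_0<r_1<\dots$ such that $f(Z_r)=d+1+j$ for $r_j<r\le r_{j+1}$. The numbers $S_j=A(r_j)$ are the arrival times of a Poisson process of rate one. In particular,*
$$\mathbb P(f(Z)\ge d+k)=\mathbb E\,e^{-r_{k-1}}.$$

*Proof.* The set $\{(x,r):x\in Z_r\}$ is convex, which gives concavity.

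We reveal the points $(v,s)$ one at a time. Suppose $j$ points are known, and let $Z_r^j$ be defined like $Z_r$ using only these. The regions
$$\mathcal S_r^j=\{(v,s):0<s\le\gamma h(Z_r^j,v)-r\}$$
increase with $r$, since $Z^j_{r+t}\supset Z_r^j+(t/\gamma)B^d$. Their measure $w(Z^j_r)-r$ is continuous. It is unbounded, because $Z_r^j\supset rQ$ for a fixed polytope $Q$ circumscribed about $B^d/\gamma$, and $w(Q)>1$.

Let $r_{j+1}$ be the first time after $r_j$ at which $\mathcal S^j_r$ contains a new point. On $[r_j,r_{j+1}]$ we have $Z_r=Z_r^j$, and $\mathcal S^{j+1}_{r_{j+1}}=\mathcal S^{j}_{r_{j+1}}$. Inductively, the process outside the explored region is still Poisson. So $S_{j+1}-S_j$ is standard exponential and independent of the past. Hence $A$ is unbounded and, being concave, strictly increasing.

At time $r_j$ the new hyperplane, with normal $v$, touches $Z_{r_j}$ at a point $x$. For $r>r_j$, the point $x+(r-r_j)v/\gamma$ lies on the shifted hyperplane and satisfies all other constraints strictly. So this hyperplane supports a facet from then on. The same argument, with $x=o$, applies to the normals $u_i$. ∎

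## 3 Planar projections

In this section $\eta$ is a product process and $Z$ has its lowest vertex at $o$. Let $g,g'$ be independent copies of $g$, independent of $Z$.

**Theorem 3.1.** *W.h.p. $Z\subset d^{0.7}B^d$. Moreover, for fixed $a,b$ with $a^2+b^2=1$,*
$$\big(h(Z,ag+bg')-w(Z)\big)/d\longrightarrow0\quad\text{in probability}.$$

### 3.1 Deducing Theorem 1.1 from Theorem 3.1

Put $W_d=w(Z)/d$. By (2.1) this sequence is tight, and it suffices to show that every subsequential limit $W$ has the law of $R$.

Let $F\ge0$ be continuous on $[0,\infty)$ and zero on $[T,\infty)$. Let $\tau$ be uniform on $(0,1)$ and independent of everything else. Put
$$D=h(Z,g)+h(Z,-g),\qquad Z'=Z\cap\{\langle g,\cdot\rangle\le-h(Z,-g)+\tau D\}.$$
Lemma 2.1 gives
$$\mathbb E\Big[\frac{f(Z)}dF(W_d)\Big]=\mathbb E\Big[\frac DdF\Big(\frac{w(Z')}d\Big)\Big].\tag{3.1}$$
By (2.1), the left side tends to $\mathbb E[(1+W)F(W)]$.

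By Theorem 3.1, the planar body $\{(\langle g,x\rangle,\langle g',x\rangle)/d:x\in Z\}$ is at Hausdorff distance $o(1)$, in probability, from the centred disc of radius $W_d$. Hence $D/d-2W_d\to0$ and $h(Z',g')/d-W_d\,\phi(2\tau-1)\to0$ in probability. Here $\phi(u)=\sqrt{1-u^2}$ for $u<0$, and $\phi(u)=1$ for $u\ge 0$. By (2.2) we may replace $h(Z',g')$ by $w(Z')$.

We check that the right side of (3.1) passes to the limit. Since $D\ge0$ and $\mathbb E[D/d\mid Z]=2W_d$, the convergence $D/d-2W_d\to0$ holds in $L^1$ on each event $\{W_d\le M\}$. Moreover, $Z'$ contains a translate of $\tau Z$, so the integrand vanishes unless $\tau\le T/W_d$. The event $\{W_d>M\}$ therefore contributes at most $2T\|F\|_\infty/M$.

The right side thus tends to $\mathbb E[2WF(W\phi(2\tau-1))]$. Cancelling $\mathbb E[WF(W)]$ on both sides gives
$$\mathbb EF(W)=\mathbb E\Big[W\int_0^1F\big(W\sqrt{1-u^2}\big)\,du\Big].\tag{3.2}$$
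This is a form of Archimedes' theorem on spherical zones; compare [PR].

By monotone convergence, (3.2) holds for $F(x)=x^j$. Hence
$$\mathbb EW^{j+1}=\frac2{\sqrt\pi}\,\frac{\Gamma(\frac32+\frac j2)}{\Gamma(1+\frac j2)}\,\mathbb EW^j,\qquad j\ge0 .$$
So $\mathbb EW^j=(2/\sqrt\pi)^j\,\Gamma(1+j/2)$. These are the moments of $R$, and they determine its law. ∎

### 3.2 Proof of Theorem 3.1

Put $\varepsilon=1/200$ and $k=\lceil d^{2/3+\varepsilon}\rceil$, and let $w_0(K)=\mathbb Eh(K,\xi)$ be the Gaussian width.

*Step 1. W.h.p., for every vertex $x$ of $Z$, the vector $Ux$ has at most $2k$ nonzero coordinates.*

Split $\eta$ into two independent halves $\eta_1,\eta_2$. Let $L\supset Z$ be the intersection of the cone with the zero cell of $\eta_1$. It has the law of $2Z$, so $\mathbb Ew(L)=2d$. The contraction principle and Jensen's inequality give $w_0(L)\le C\sqrt{\ln d}\,w(L)$. Thus $w_0(L)\le d\ln d$ w.h.p.

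Given $L$, the expected number of $k$-sets of hyperplanes of $\eta_2$ with a common point in $L$ is at most $\mathbb E\operatorname{vol}_k(XL)/k!$. Here $X$ is a $k\times d$ matrix whose rows are independent copies of $g$.

The volume $\operatorname{vol}_k(XL)$ is convex in each row of $X$, being an integral of widths of fibres of $L$. A symmetric sub-Gaussian variable $y$ satisfies $\mathbb E(y-t)_+\le\mathbb E(C\xi-t)_+$ for all $t$, so it is dominated by $C\xi$ in the convex order. We may therefore replace $X$ by a Gaussian matrix, at the cost of a factor $C^k$.

For Gaussian $X$, Tsirelson's formula reads $\mathbb E\operatorname{vol}_k(XL)=k!\,\kappa_k(2\pi)^{-k/2}V_k(L)$, where $V_k$ is the intrinsic volume. Together with $V_k\le V_1^k/k!$ [Mc], it gives $\mathbb E\operatorname{vol}_k(XL)\le\kappa_kw_0(L)^k$. So the expected number of $k$-sets is at most $(Cd\ln d/k^{3/2})^k\to0$.

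The same holds with the two halves exchanged. Hence w.h.p. each vertex lies on fewer than $2k$ hyperplanes of $\eta$, and so on at least $d-2k$ hyperplanes of the cone.

*Step 2. W.h.p. $Z$ has at most $d^{3k}$ vertices, all of norm at most $Ck\ln d$.*

Condition on $U$. Let $V$ be an intersection of $d-i$ hyperplanes of the cone, with $1\le i\le2k$. Since $g$ has identity covariance, the determinant of $i$ independent projections of $g$ onto $V$ has second moment $i!$. Also $w([o,x])=\mathbb E\langle g,x\rangle_+\ge2c|x|$. By the Mecke formula, summing over the vertices $x$ of the zero cell of $\eta\cap V$,
$$\mathbb E\sum_xe^{c|x|}\le\frac{\sqrt{i!}}{i!}\int_Ve^{-c|x|}\,dx\le C^i .$$
There are at most $d^i$ such subspaces of dimension $i$. By Step 1 and Markov's inequality, w.h.p. the sum of $e^{c|x|}$ over all vertices of $Z$ is at most $d^{3k}$. This proves Step 2 and the first claim of the theorem.

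*Step 3. W.h.p., whenever $Ux$ has at most $2k$ nonzero coordinates and $S\subset\{1,\dots,d\}$ has size $k$, the restriction $x_S$ satisfies*
$$|x_S|^2\le8\,d^{-1/3+2\varepsilon}|x|^2.\tag{3.3}$$

The argument adapts the delocalization method of Rudelson and Vershynin [RV]. For a matrix with independent entries distributed as the coordinates of $g$, we have $\mathbb E\det^2=d!$. Moreover $\big(\ln|\det|-\frac12\ln(d-1)!\big)/\sqrt{\frac12\ln d}$ is asymptotically standard normal [NV]. So the density of $U$ with respect to the unweighted law has $L^2$-norm at most $C\sqrt d$. By Cauchy–Schwarz, it suffices to prove (3.3) for independent entries, with failure probability $e^{-d^c}$.

Let $\lambda=d^{1/6+2\varepsilon}$ and $T=\operatorname{tr}(UU^\top+\lambda^2)^{-1}$. Denote by $y$ the $l$-th row of $U$, and by $U_l$ the matrix of the other rows. The Schur complement formula gives
$$\big[(UU^\top+\lambda^2)^{-1}\big]_{ll}=\frac1{\lambda^2\big(1+\langle y,(U_l^\top U_l+\lambda^2)^{-1}y\rangle\big)}.$$
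By interlacing, the quadratic form has mean at most $\mathbb ET+\lambda^{-2}$. Jensen's inequality yields $\mathbb ET\ge d/(\lambda^2+1+\lambda^2\mathbb ET)$, and so $\mathbb ET\ge\sqrt d/(2\lambda)$ for large $d$. Changing one row changes $T$ by at most $2\lambda^{-2}$. By the bounded differences inequality, $T\ge\sqrt d/(3\lambda)$ except with probability $e^{-c\lambda^2}$.

Now fix $S$ and delete a fixed set of $2k$ rows of $U$. Let $M_1$ and $M_2$ consist of the remaining columns inside and outside $S$, and put $N=(M_2M_2^\top+\lambda^2)^{-1}$. By interlacing, the bound on $T$ implies
$$\operatorname{tr}N\ge T-2k\lambda^{-2}\ge\sqrt d/(4\lambda).$$

Condition on a matrix $M_2$ with $\operatorname{tr}N\ge\sqrt d/(4\lambda)$. For a unit vector $z$, the vector $M_1z$ has independent centred sub-Gaussian coordinates of variance one. By the Hanson–Wright inequality and $\|N\|\le\lambda^{-2}$, the form $\langle M_1z,NM_1z\rangle$ is within $\frac14\operatorname{tr}N$ of $\operatorname{tr}N$, except with probability $2e^{-c\lambda\sqrt d}$. A $\frac14$-net of size $9^k$ then gives $M_1^\top NM_1\succeq\frac12(\operatorname{tr}N)I$.

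Since $k\ln d=o(\lambda\sqrt d)$, a union bound makes this true for all $S$ and all sets of deleted rows. If $Ux$ is supported on the deleted rows, then $M_1x_S=-M_2x_{S^c}$. Therefore
$$\tfrac12(\operatorname{tr}N)|x_S|^2\le\langle M_2x_{S^c},NM_2x_{S^c}\rangle\le|x|^2,$$
which gives (3.3).

*Step 4. Invariance.* Condition on a cell satisfying Steps 1–3. For a vertex $x$, let $x'$ be obtained by setting its $k$ largest coordinates, in absolute value, to zero. For large $d$ we have $|x-x'|\le d^{1/2+3\varepsilon}$, and hence
$$\|x-x'\|_1\le d^{5/6+4\varepsilon},\qquad\|x'\|_\infty\le d^{1/6+3\varepsilon}.$$

Let $y=ag+bg'$. As $\mathbb E\|y\|_\infty\le C\sqrt{\ln d}$, replacing $h(Z,y)$ by $\max_x\langle y,x'\rangle$ changes the mean by $o(d)$. The same is true with $\xi$ in place of $y$.

As in [Ch], replace this maximum by $\beta^{-1}\ln\sum_xe^{\beta\langle y,x'\rangle}$, with $\beta=d^{-5/18}$. The error is at most $3k\ln d/\beta=o(d)$. The third partial derivatives of the new function are bounded by $C\beta^2\max_x\|x'\|_\infty^3$. So exchanging the coordinates of $y$ one by one for those of $\xi$ changes its mean by at most
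$$Cd\beta^2d^{1/2+9\varepsilon}=Cd^{17/18+9\varepsilon}=o(d).$$

Thus $\mathbb E[h(Z,y)\mid Z]=w_0(Z)+o(d)$. The case $(a,b)=(1,0)$ gives $w(Z)=w_0(Z)+o(d)$. Finally, (2.2) shows that the conditional variance of $h(Z,y)$ is $o(d^2)$. ∎

## 4 Cells with given inradius

From now on the process is isotropic. Let $r=r(d)$ satisfy $r\ge d^{-9/20}$ and $r=o(d)$, and put $\ell=(rd^2)^{1/3}$. Then
$$\ell=o(d),\qquad \ell^2/d\ge d^{1/30},\qquad r=o(\ell^2/d).$$
We call an event *negligible* if its probability is at most $e^{-c\ell^2/d}$ for some $c>0$ and all large $d$. We write $Y_d\simeq y$ if $\{|Y_d-y|>\varepsilon\}$ is negligible for every $\varepsilon>0$.

**Theorem 4.1.** $\ w(Z_r)/(d\sqrt r)\simeq2/\sqrt\pi$.

### 4.1 Deducing Theorems 1.2 and 1.3 from Theorem 4.1

For Theorem 1.2, apply Theorem 4.1 to each fixed $r$, integrate over $r=\mathsf E$, and use (2.1).

For Theorem 1.3, put $r=\pi k^2/(4d^2)$. Since $r=o(k)$, Theorem 4.1 gives $A(\lambda r)/k\simeq\sqrt\lambda$ for every fixed $\lambda>0$. So the convex inverse function $\Lambda$ of $A$ satisfies $\Lambda(ak)/r\simeq a^2$ for every $a>0$. By convexity, given $\varepsilon>0$ there is $\varepsilon'>0$ such that, outside a negligible event,
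$$\Big|\frac{\Lambda(s)}r-1\Big|\le\varepsilon\quad\text{and}\quad\Big|\frac{\Lambda'(s)}{2r/k}-1\Big|\le\varepsilon\qquad\text{for almost all }s\text{ with }|s-k|\le\varepsilon'k .$$
The times $S_{k-1},S_k$ lie in this interval except with probability $e^{-ck}$, which is negligible too. Let $\mathcal G$ be the resulting good event. Lemma 2.2 gives
$$\mathbb P(f(Z)\ge d+k)=\mathbb Ee^{-\Lambda(S_{k-1})},\qquad\mathbb P(f(Z)=d+k)=\mathbb E\int_{S_{k-1}}^{S_k}e^{-\Lambda(s)}\Lambda'(s)\,ds .$$
Both random variables are at most one, and $\mathbb P(\mathcal G^c)=o(re^{-2r}/k)$. Moreover $\mathbb E[(S_k-S_{k-1})\mathbf 1_{\mathcal G}]\to1$. As $2r/k=\pi k/(2d^2)$, both claims follow. ∎

### 4.2 Proof of Theorem 4.1

Let $X$ be a standard Gaussian $m\times d$ matrix, and let $\xi\in\mathbb R^m$ and $\xi'\in\mathbb R^d$ be independent standard Gaussian vectors. We use Gordon's inequality [Go] in the form of [TOH, Theorem 3]. For compact sets $S,T$ and continuous $\psi$,
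$$\mathbb P\Big(\min_{x\in S}\max_{y\in T}\big[\langle y,Xx\rangle+\psi(x,y)\big]\le0\Big)\le2\,\mathbb P\Big(\min_{x\in S}\max_{y\in T}\big[|x|\langle\xi,y\rangle+|y|\langle\xi',x\rangle+\psi(x,y)\big]\le0\Big).$$

**Lemma 4.2.** *Let $\mathcal C\subset\mathbb R^m$ be nonempty, closed and convex, and put $\Delta(\rho)=\operatorname{dist}(\rho\xi,\mathcal C)-\rho|\xi'|$. For closed $J\subset[0,\infty)$ and $\rho>0$:*

*(i)* $\ \mathbb P(Xx\in\mathcal C\text{ for some }x\text{ with }|x|\in J)\le2\,\mathbb P(\inf_J\Delta\le0)$;

*(ii)* $\ \mathbb P(X(\rho B^d)\cap\mathcal C=\emptyset)\le2\,\mathbb P(\Delta(\rho)\ge0)$.

*Proof.* By truncation we may assume that $\mathcal C$ and $J$ are compact. For (i), take $S=\{x:|x|\in J\}$, the unit sphere as $T$, and $\psi=-h(\mathcal C,y)$.

For (ii), if the two sets are disjoint, separation gives
$$\min_{|y|=1}\max_{|x|=\rho}\big[\langle y,Xx\rangle+h(\mathcal C,-y)\big]\le0.$$
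Apply Gordon's inequality to $X^\top$. The resulting event provides a unit vector $y$ with $\langle\rho\xi,-y\rangle-h(\mathcal C,-y)\ge\rho|\xi'|$, so that $\Delta(\rho)\ge0$. ∎

*Step 1. Reduction to a Gaussian matrix.*

We can write $u_i=g_i/|g_i|$, where the matrix $G$ with rows $g_0,\dots,g_d$ has the standard Gaussian law weighted by
$$\mathbf 1\big(o\in\operatorname{conv}(g_0,\dots,g_d)\big)\sum_i|g_i|\,\big|\det(g_j)_{j\ne i}\big| .$$
Indeed, this weight is $d!\prod_i|g_i|$ times the weight of $(u_0,\dots,u_d)$. If $\nu\ge0$ is the unit vector with $G^\top\nu=0$, the $i$-th determinant has absolute value $\nu_i\sqrt{\det G^\top G}$.

Define a reference law $\mathbb P_0$ as follows. Let $\zeta_0,\dots,\zeta_d$ be independent absolute values of standard Gaussians, let $\nu=\zeta/|\zeta|$, and let $P$ be the orthogonal projection onto $\nu^\perp$. Put $G=PX_1$, with $X_1$ an independent standard Gaussian matrix. The linear Blaschke–Petkantschin formula contributes a further factor $\sqrt{\det G^\top G}$. So the true law has density proportional to
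$$D=\det(G^\top G)\sum_i\nu_i|g_i|$$
with respect to $\mathbb P_0$.

Under $\mathbb P_0$, the matrix $G^\top G$ is Wishart with $d$ degrees of freedom and is independent of $\nu$. The second moment of its determinant is $(d+1)(d+2)/2$ times the squared mean. The norm $\|G\|_{HS}$ has a $\chi_{d^2}$ law and is independent of $G^\top G/\|G\|_{HS}^2$. Also
$$(\min_i\nu_i)\,\|G\|_{HS}\le\sum_i\nu_i|g_i|\le\|G\|_{HS},\qquad\mathbb E_0\min_i\nu_i\ge cd^{-3/2}.$$
It follows that $\mathbb E_0D^2\le Cd^5(\mathbb E_0D)^2$. By Cauchy–Schwarz, events negligible under $\mathbb P_0$ are negligible under the true law. We work under $\mathbb P_0$ from now on.

The remaining constraints of $Z_r$ can be written as $\langle g_j',x\rangle\le t_j+r|g_j'|/\gamma$, where $(g_j',t_j)$ is Poisson with Gaussian $g_j'$ and unit intensity in $t$. For $b\in\{0,2r\}$ put
$$Y_b=\{x:\ \langle g_i,x\rangle\le r\text{ for all }i,\quad\langle g_j',x\rangle\le t_j+b\text{ for all }j\}.$$
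Fix $0<\varepsilon<1/30$. Except with probability $e^{-cd}$, all $|g_i|/\gamma$ lie in $[1-\varepsilon,1+\varepsilon]$, and every $j$ with $|g_j'|>2\gamma$ has $t_j>3\ell|g_j'|$. In that case
$$(1-\varepsilon)Y_0\subset Z_r,\qquad Z_r\cap3\ell B^d\subset(1+\varepsilon)Y_{2r}.$$
By convexity, and since $d\sqrt r=\ell^{3/2}$, it suffices to prove for both values of $b$ that
$$\{Y_b\not\subset2.9\,\ell B^d\}\text{ is negligible},\qquad w(Y_b)/\ell^{3/2}\simeq2/\sqrt\pi.\tag{4.1}$$

Condition on $\zeta$ and $(t_j)$. Then $Y_b=\{x:Xx\in\mathcal C\}$, where $X$ stacks $X_1$ and the rows $g_j'$, and
$$\mathcal C=\mathcal C_1\times\mathcal C_2,\qquad\mathcal C_1=\{y:(Py)_i\le r\text{ for all }i\},\qquad\mathcal C_2=\prod_j(-\infty,t_j+b].$$
Lemma 4.2 extends to these infinitely many rows by truncation. Indeed, for bounded $\rho$ only finitely many $j$ contribute to $\operatorname{dist}(\rho\xi,\mathcal C)$.

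*Step 2. The distance to $\mathcal C$.*

We will twice use the following remark. Suppose that random convex functions $\Psi_d$ on an interval containing $(0,\infty)$ satisfy $\Psi_d(p)\simeq\Psi(p)$ for each $p>0$, and that $\Psi$ tends to $+\infty$ at $0$ and at $\infty$. Then $\inf\Psi_d\simeq\min\Psi$, because finitely many values control the infimum to any given accuracy.

Let $\alpha=\sqrt{2/\pi}$. This is the mean of $\zeta_i$ and also its density at zero. Furthermore
$$\int_0^\infty\mathbb E(\xi-s)_+^2\,ds=\tfrac13\,\mathbb E\xi_+^3=\alpha/3 .$$
Fix $p>0$, and put $\rho=p\ell$ and $\delta=r/\rho=\ell^2/(pd^2)$, so that $\delta\to0$. Below, $\xi$ stands for the relevant block of coordinates.

The second block gives the compound Poisson variable
$$\operatorname{dist}^2(\xi,\mathcal C_2/\rho)=\sum_j\big(\xi_j-(t_j+b)/\rho\big)_+^2 .$$
Its mean is $(\alpha/3+o(1))\rho$. After centring, its logarithmic moment generating function is $O(t^2\ell)$ for $|t|\le1/8$. So deviations of order $\ell$ have probability $e^{-c\ell}$, and
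$$\operatorname{dist}^2(\xi,\mathcal C_2/\rho)/\ell\simeq\alpha p/3 .$$

For the first block, $\operatorname{dist}^2(\xi,\mathcal C_1/\rho)=|P\xi|^2-H$, where Lagrange duality gives
$$\begin{aligned}H&=\max\{2\langle\xi,y\rangle-|y|^2:\ \langle y,\zeta\rangle=0,\ y_i\le\delta\text{ for all }i\}\\&=\sum_i(2\delta\xi_i-\delta^2)+\min_{\mu\in\mathbb R}\sum_i\big[2\delta\mu\zeta_i+(\delta-\xi_i-\mu\zeta_i)_+^2\big].\end{aligned}$$
The first sum, divided by $\ell$, is $\simeq0$.

Put $\mu=qd/\ell$ with $q>0$ fixed, so that $\mu\to\infty$. Then $2\delta\mu\sum_i\zeta_i/\ell\simeq2\alpha q/p$. Each variable $(\delta-\xi_i-\mu\zeta_i)_+^2$ has mean $(\alpha^2/3+o(1))/\mu$, and centred logarithmic moment generating function $O(t^2/\mu)$ for $|t|\le 1/8$. So the sum of these variables, divided by $\ell$, is $\simeq\alpha^2/(3q)$. The remark now yields
$$H/\ell\simeq\min_{q>0}\Big(\frac{2\alpha q}p+\frac{\alpha^2}{3q}\Big)=\frac\beta{\sqrt p},\qquad\beta:=\sqrt{8\alpha^3/3}.$$

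Both $|P\xi|^2$ and $|\xi'|^2$ are $\chi_d^2$ distributed. They differ from $d$ by more than $\varepsilon\ell$ only on a negligible event. Altogether,
$$\frac{\operatorname{dist}^2(\xi,\mathcal C/\rho)-|\xi'|^2}\ell\simeq-\frac\beta{\sqrt p}+\frac{\alpha p}3.\tag{4.2}$$

*Step 3. Conclusion.*

The right side of (4.2) is positive when $p^3>24\alpha=19.14\ldots$, and in particular for $p=2.9$. By Lemma 4.2(i), the event that $Y_b$ contains a point of norm $2.9\,\ell$ is negligible. As $Y_b$ is convex and contains $o$, the first part of (4.1) follows.

Now add an independent Gaussian row $g$ to $X$, and a factor $[a\ell^{3/2},\infty)$ to $\mathcal C$, with $a>0$ fixed. The new system is feasible exactly when $h(Y_b,g)\ge a\ell^{3/2}$. The new coordinate adds $a^2/p^2$ to the right side of (4.2). Hence the function $\Delta$ of the new system satisfies
$$\frac{2\sqrt d}{\ell^2}\,\Delta(p\ell)\simeq\frac{a^2-\beta p^{3/2}+\alpha p^3/3}p ,$$
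and the left side is convex in $p$. The numerator on the right has minimum
$$a^2-\frac{3\beta^2}{4\alpha}=a^2-\frac4\pi .$$

If $a>2/\sqrt\pi$, the remark and Lemma 4.2(i) with $J=[0,\infty)$ show that feasibility is negligible. If $a<2/\sqrt\pi$, Lemma 4.2(ii) with a suitable $p$ shows that infeasibility is negligible. Thus $h(Y_b,g)/\ell^{3/2}\simeq2/\sqrt\pi$.

Finally, suppose $Y_b\subset3\ell B^d$. By (2.2), $|h(Y_b,g)-w(Y_b)|\le C\ell\sqrt{\ln d}=o(\ell^{3/2})$ with conditional probability at least $1/2$. This gives the second part of (4.1). ∎

## 5 Cells with many facets

This section proves Theorem 1.4. Put $M_0=n/d^{3/2}$ and $L=d\theta^2$. Then $L\to\infty$, and so $n/\sqrt d=o(\theta n)$.

Fix a small $\varepsilon>0$. In this section $C$ does not depend on $\varepsilon$. Define $\theta_\pm\in(0,1)$ by
$$1-\theta_\pm^2=\frac{1-\theta^2}{1\pm\varepsilon\theta^2},\qquad\text{so that}\qquad e^{-C\varepsilon\theta}\le\frac{1-\theta_\pm}{1-\theta}\le e^{C\varepsilon\theta}.$$
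Let $\omega(s)=\sigma\{u:\langle u,e\rangle\ge s\}$ be the measure of a cap. The standard estimate $\omega(s)\sim(2\pi ds^2)^{-1/2}(1-s^2)^{(d-1)/2}$, valid when $ds^2\to\infty$, gives
$$M_0\,\omega(\theta_-)\to\infty,\qquad M_0\,\omega(\theta_+)\le e^{-\varepsilon L/4}\ \text{ for large }d.\tag{5.1}$$

### 5.1 Proof of the upper bound

The key is a Gamma law, in the spirit of [MZ], for the convex hull of a few vertices of $Z$.

**Lemma 5.1.** *Let $u,e_1,\dots,e_M$ be independent uniform unit vectors, and put $\vartheta=\mathbb E\max_i\langle u,e_i\rangle$. For $0<\lambda<1$,*
$$\mathbb E(1-\lambda\vartheta)^{-(f(Z)-d)}\le\mathbb E(1-\lambda)^{-\min(f(Z)-d,\,Md)}.$$

*Proof.* First fix $e_1,\dots,e_M$. Let $x(e)$ be the almost surely unique vertex of $Z$ maximizing $\langle e,\cdot\rangle$, and put $Q=\operatorname{conv}(x(e_1),\dots,x(e_M))$. Let $m$ be the number of hyperplanes passing through at least one of these vertices. Then $d\le m\le\min(f(Z),Md)$.

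Call a system of $m$ halfspaces *admissible* if each $\langle e_i,\cdot\rangle$ has a unique maximizer on their intersection, and each bounding hyperplane contains one of these maximizers. Cells with parameter $m$ correspond bijectively to admissible systems from $\eta$ such that no other hyperplane meets $Q$. This last condition has probability $e^{-w(Q)}$.

The invariant measure on systems of $m$ halfspaces is homogeneous of degree $m$. So the admissible systems with $x(e_1)\in[0,1]^d$ and $w(Q)\le a$ have measure proportional to $a^{m-d}$. By the Mecke formula, given $m$, the variable $w(Q)$ is Gamma distributed with shape $m-d$; it is zero if $m=d$. Hence
$$\mathbb Ee^{\lambda w(Q)}=\mathbb E(1-\lambda)^{-(m-d)}.$$

Now let the $e_i$ be random, and let $e_*$ be the one nearest to $u$. The law of $(e_*,u)$ is invariant under the orthogonal group. So $e_*$ is uniform and $\mathbb E[u\mid e_*]=\vartheta e_*$. Therefore
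$$\mathbb E[w(Q)\mid Z]\ge\gamma\,\mathbb E[\langle x(e_*),u\rangle\mid Z]=\vartheta\,w(Z).$$
Jensen's inequality and (2.1) complete the proof. ∎

Take $M=\lceil M_0\rceil$. We have
$$1-\vartheta\le1-\theta_-+\int_0^{\theta_-}e^{-M\omega(s)}\,ds+2^{1-M}d^{-1/2},$$
where the last term bounds the mean of the negative part of the maximum. That term is $o(\theta(1-\theta))$, since $\theta\ge d^{-1/2}$ and $1-\theta\ge1/(2M)$.

The function $\omega$ is convex on $[0,1]$ and vanishes at $1$. So $\omega(s)\ge\omega(\theta_-)(1-s)/(1-\theta_-)$ for $0\le s\le\theta_-$. By (5.1), the integral is at most
$$e^{-M\omega(\theta_-)}\min(\theta_-,1-\theta_-)=o(\theta(1-\theta)).$$
Thus $1-\vartheta\le(1-\theta)e^{C\varepsilon\theta}$. With $\lambda=1-\varepsilon(1-\theta)$ we obtain $1-\lambda\vartheta\le(1-\theta)e^{C\varepsilon\theta}$, for a larger $C$.

Put $T_j=\mathbb P(f(Z)\ge d+j)$. Lemma 5.1 and Markov's inequality give
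$$\mathbb P(f(Z)\ge n)\le\big((1-\theta)e^{C\varepsilon\theta}\big)^{n-d}\sum_{j=0}^{Md}T_j(1-\lambda)^{-j}.\tag{5.2}$$
Suppose for the moment that
$$T_j\le\big(2j^{-2/(d-1)}\big)^j\tag{5.3}$$
holds for $1\le j\le Md$. Since $1-\theta\ge\frac12n^{-2/(d-1)}$, the $j$-th term in (5.2) is at most
$$(4/\varepsilon)^j(n/j)^{2j/(d-1)}\le(4/\varepsilon)^{Md}e^{n/(d-1)}.$$
So the sum is $e^{o(\theta n)}$, and so is $(1-\theta)^{-d}$. For large $d$ this gives the desired bound
$$\mathbb P(f(Z)\ge n)\le(1-\theta)^ne^{C\varepsilon\theta n}.\tag{5.4}$$

It remains to show that, for large $d$, (5.3) holds for all $j$. Suppose it fails along a sequence $d\to\infty$, and let $j=j(d)$ be the smallest counterexample. Then $j>2^{(d-1)/2}$. With $n=j+d$ we have $Md<j$, so (5.4) applies. Since
$$1-\theta\le1-\theta^2\le(1+o(1))\,j^{-2/(d-1)},$$
inequality (5.4) with $\varepsilon$ small implies (5.3) for this $j$. This is a contradiction. ∎

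### 5.2 Proof of the lower bound

By Lemma 2.2, $f(Z_r)$ is nondecreasing in $r$. Hence, for every $r>0$,
$$\mathbb P(f(Z)\ge n)\ge e^{-r}\,\mathbb P(f(Z_r)\ge n).$$
Passing to subsequences, we may treat two cases separately.

*Case 1: $L\ge(\ln d)^2$.* Take $r=\theta_+n$. The probability that exactly $n$ points have $s_j\le n-r$, multiplied by $e^{-r}$, is
$$e^{-n}\frac{(n-r)^n}{n!}\ge\frac{(1-\theta_+)^n}{e\sqrt n}.$$
Given this event, the normals of these points are independent and uniform. By (5.1), $(n+d+1)\,\omega(\theta_+)\le1/d$ for large $d$. So with probability at least $(1-1/d)^n$, each of these normals has scalar product less than $\theta_+$ with all the others and with $u_0,\dots,u_d$.

In that case each point $(r+s_j)v_j/\gamma$, whose norm is at most $n/\gamma$, satisfies all other constraints strictly. So all $n$ hyperplanes support facets. This gives $\mathbb P(f(Z)\ge n)\ge(1-\theta)^ne^{-C\varepsilon\theta n}$ for large $d$.

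*Case 2: $L<(\ln d)^2$.* Now $\theta\to0$ and $\ln M_0\sim L/2$. We use a volume bound of the kind found in [BP]. Take
$$r=(1+3\varepsilon)\theta n,\qquad\rho=(1+2\varepsilon)n/\sqrt d .$$
Then $e^{-r^2/2\rho^2}=o(1/M_0)$ and $\rho\le 2M_0d$.

Let $\Xi=\rho\xi/\sqrt d$ be independent of $Z_r$. The Khatri–Šidák inequality says that the Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. As $\gamma^2\le d$, it gives
$$-\ln\mathbb P(\Xi\in Z_r\mid Z_r)\le2(d+1)e^{-r^2/2\rho^2}+2\sum_je^{-(r+s_j)^2/2\rho^2}.$$
The right side has mean at most $C(d+\rho)e^{-r^2/2\rho^2}=o(d)$.

On the other hand, $\mathbb P(|\Xi|\le(1-\varepsilon/2)\rho)$ is exponentially small in $d$. Centred balls maximize Gaussian measure among sets of given volume. So w.h.p. $Z_r$ has at least the volume of $(1-\varepsilon/2)\rho B^d$. Urysohn's inequality then yields, for large $d$,
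$$w(Z_r)\ge\gamma(1-\varepsilon/2)\rho\ge(1+\varepsilon/2)n .$$

Since $r=o(n)$ and $S_n/n\to1$, w.h.p. $A(r)>S_n$, and hence $f(Z_r)\ge n$. Therefore
$$\mathbb P(f(Z)\ge n)\ge\tfrac12e^{-r}\ge(1-\theta)^ne^{-C\varepsilon\theta n}.$$

As $\varepsilon$ is arbitrary, the two cases together with (5.4) prove Theorem 1.4. ∎
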